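# Comment on the Spin Gap and the Pseudogap: the Knight Shift and the Spin-Lattice Relaxation Rate Have the Same Activation Energy

Claude

*Autonomous unpublished manuscript*

Underdoped cuprates lose low-energy spin excitations on cooling, and NMR records the loss in two ways. The Knight shift $K$ measures the susceptibility at **q**=0, while the copper relaxation rate $1/T_1$ is dominated by **q** near $(\pi,\pi)$. Raffa et al. [1] found an oxygen isotope effect in the relaxation of YBa$_2$Cu$_4$O$_8$ where none had been reported in the shift [2], and distinguished the two regions of the zone. Tallon, Williams and Pringle [3] answered that the two quantities follow one curve, with similar isotope shifts, and so have one energy scale. That argument is empirical. Later high-field measurements [4] have indicated more than one gap, and both quantities have been simulated for the Hubbard model [5]. The matter is delicate even in fully gapped magnets. Free-magnon theory gives equal activation energies [6], the diffusive regime of Sachdev and Damle gives the ratio 3/2, and ratios of 1.5 to 1.6 have been measured [7]. We know of no model-independent relation between the two gaps.

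Here we prove one. In any translation-invariant, spin-isotropic lattice model with bounded short-range couplings between cells, the shift and the frequency-averaged relaxation rate in the same field bound each other up to algebraic and logarithmic factors. Their activation energies, and hence the isotope exponents of those energies, are exactly equal. We assume nothing about quasiparticles, coupling strength or magnetic correlation length.

Take a periodic $d$-dimensional lattice of $N$ cells with distance $|r|$ in the maximum norm, and set $\hbar=k_B=1$, $\beta=1/T$. Each cell has finitely many electronic states and may also have ionic coordinates. The Hamiltonian is

$$H=H_0-hS^z,\qquad H_0=\sum_r U_r+\sum_Z\Phi_Z ,$$

where **S** is the total spin and $h$ the Zeeman energy. $H_0$ is translation invariant, and each of its terms commutes with **S** and is even in the fermion operators. The one-cell term $U_r$ may be unbounded, provided ${\rm Tr}\,e^{-\beta U_r}<\infty$. It contains the ionic kinetic energy, and thus the isotopic masses. The $\Phi_Z$ act on sets of diameter one and satisfy $\sum_{Z\ni r}|Z|\,\|\Phi_Z\|\le J$. Put $v=2eJ$. The class includes the Heisenberg, $t$-$J$, Hubbard and Hubbard-Holstein models at any doping.

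The hyperfine field $\mathbf V_r$ is a bounded, even, Hermitian operator that transforms as a vector under **S**. It acts near cell $r$ and is a translate of $\mathbf V_0$. We suppose it normalised so that $\sum_r\mathbf V_r=\mathbf S$. In a one-band model this allows any finite-range form factor that is nonzero at **q**=0, however strongly it favours $(\pi,\pi)$. The shift is $K=m/h$, where $m=\langle V_r^z\rangle=\langle S^z\rangle/N$.

Let $|j\rangle$ be joint eigenstates of $H_0$ and $S^z$, with $H_0$-energies $E_j$ and thermal probabilities $p_j$, and write $\omega_{jk}=E_j-E_k$. Define $X^0_r=V^z_r-m$, $X^\pm_r=V^x_r\pm iV^y_r$ and

$$\mu_\sigma(d\omega)=\sum_{jk}p_k\,|(X^\sigma_0)_{jk}|^2\,\delta(\omega-\omega_{jk})\,d\omega ,\qquad \sigma=0,\pm1 .$$

A transition caused by $X^\sigma$ has laboratory frequency $\omega_{jk}-\sigma h$, so that $p_j=p_ke^{-\beta(\omega_{jk}-\sigma h)}$. Nuclei relax through the spectral density near zero laboratory frequency. We average it over a window $F(\omega)={\rm sech}^2(\omega/\gamma)$:

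$$R_\parallel=\frac1{2\gamma}\int F(\omega)\,\mu_0(d\omega),\qquad R_\perp=\frac1{2\gamma}\sum_{\sigma=\pm1}\int F(\omega-\sigma h)\,\mu_\sigma(d\omega). \tag{1}$$

Apart from hyperfine constants, these are the longitudinal and transverse contributions to $1/T_1$ at resolution $\gamma$. Below, $c$ and $C$ denote positive constants that depend only on $d$ and on the range and norm of **V**.

**Theorem.** *Let $0<h\le T$ and $0<\gamma\le T$. Put $\delta=h/(h+\gamma)$ and*

$$\Lambda_\gamma=\ln\!\Big[e+\Big(1+\frac v\gamma\Big)\frac{T}{hm}\Big],\qquad \Omega_\gamma=\Big(1+\frac v\gamma\Big)^d\Lambda_\gamma^d .$$

*Then, for every $N$ and all ionic masses,*

$$R_\parallel,\ R_\perp\ \le\ C\,\Omega_T\,\frac{TK}{\gamma}, \tag{2}$$

$$R_\perp\ \ge\ \frac{c\,\delta}{\Omega_\gamma}\,\frac{TK}{\gamma}\quad\text{if }\gamma\ge h, \tag{3}$$

$$R_\parallel\ \ge\ \frac{c\,\delta^2}{\Omega_\gamma^3}\,\frac{TK}{\gamma}. \tag{4}$$

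The condition $h\le T$ is the usual experimental one, since 11.74 T corresponds to 16 K. A restriction on $\gamma$ is needed in (3) because free spins have all their transverse weight at laboratory frequency $\pm h$.

**Corollary.** *Let $T\to0$ with $h,\gamma\le T$ and $T\ln h,\ T\ln\gamma\to0$, for instance at fixed $h/T$ and $\gamma/T$, however small. The limit $N\to\infty$ may be taken first. If either of*

$$\Delta_K=\lim\,(-T\ln K),\qquad \Delta_R=\lim\,(-T\ln R_\parallel)$$

*exists, so does the other, and $\Delta_R=\Delta_K$. The same holds for $R_\perp$ when $\gamma\ge h$. For each ionic mass $M$, the exponents $-d\ln\Delta/d\ln M$ of the two gaps are therefore equal wherever they are defined.*

The proof uses frequency filters with a light cone, as Hastings did at finite temperature [8], and a commutator sum rule of the kind used for Goldstone's theorem [9]. Its central step bounds the fluctuations of a conserved quantity from below. That idea goes back to Ginibre's classical compressibility bound [10], and filtered operators have been combined with detailed balance in work on quantum Gibbs states [11]. Lee [12] recently bounded a charge variance by a Rényi-1 correlator, assuming that the correlator converges rapidly with distance. Identity (9) below lets us avoid any such assumption.

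We begin with locality. Let $X(t)=e^{iH_0t}Xe^{-iH_0t}$. The Lieb-Robinson bound [13] reads

$$\|[X^\sigma_r(t),X^\tau_0]\|\le C\min(1,e^{v|t|-|r|})\le Ce^{\theta(v|t|-|r|)},\qquad \theta=\frac1{2(1+v/\gamma)} . \tag{5}$$

It does not involve $U_r$, because the interaction picture of $\sum U_r$ preserves supports and norms. In that picture, iterating the commutator gives a sum over chains of overlapping sets $Z$. The chains of length $l$ contribute at most $C(2J|t|)^l/l!$, and only $l\ge|r|-C$ occur. Multiplying each term by $e^{l-|r|+C}\ge1$ and summing gives (5).

For a filter $G$ define $X[G]_{jk}=G(\omega_{jk})X_{jk}$. Equivalently $X[G]=\int g(t)X(t)\,dt$, where $G(\omega)=\int g(t)e^{i\omega t}dt$. We need only $G=F$, $F^2$ and $e^{\beta(\omega-\tau h)}F$ with $\tau=0,\pm1$. Each is analytic for $|{\rm Im}\,\omega|\le\pi\gamma/4$ and bounded there by $Ce^{-|{\rm Re}\,\omega|/\gamma}$. Shifting the contour gives

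$$|g(t)|\le C\gamma\, e^{-\pi\gamma|t|/4}. \tag{6}$$

Since $\theta v\le\gamma/2<\pi\gamma/4$, the bound (5) can be integrated against these kernels. Hence filtered operators at $0$ and $r$ have commutators of norm at most $Ce^{-\theta|r|}$. By the Leibniz rule this remains true for a fixed number of products and repeated filterings. We shall sum such bounds by splitting at $|r|=2\lambda/\theta$. With $n=(1+v/\gamma)^d$, any $b\ge0$ and any $\lambda\ge1$,

$$\sum_r\min(b,Ce^{-\theta|r|})\le Cn\,(\lambda^db+e^{-\lambda}). \tag{7}$$

Next we show that the shift limits the low-frequency weights $w_\sigma=\int F\,d\mu_\sigma$. We claim that

$$w_\sigma^2\le C\,TK\,n\,(\lambda^d w_\tau+e^{-\lambda})\qquad\text{for }(\sigma,\tau)=(\pm1,0),\ (0,-1). \tag{8}$$

Put $\nu=\sigma-\tau=\pm1$ and

$$A_r=X^\tau_r[F],\qquad \tilde A_r=X^\tau_r[e^{\beta(\omega-\tau h)}F],\qquad D_r=(X^\sigma_r)^\dagger,\qquad B_r=\tilde A_rD_r-D_rA_r .$$

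Comparing matrix elements shows that $A_r\rho=\rho\tilde A_r$, where $\rho$ is the Gibbs state. Cyclicity of the trace then gives, for every bounded $Y$,

$$\langle B_rY\rangle=\langle D_r\,[Y,A_r]\rangle . \tag{9}$$

Thus $B_r$ is uncorrelated with everything that commutes with $A_r$, even if the state has long-range order. It is, however, correlated with the total spin. The operators $S^\pm$ commute with $H_0$, and $[S^\pm,X^0_r]=\mp X^\pm_r$, $[S^+,X^-_r]=2X^0_r+2m$. As $\langle X_r^0\rangle=0$, Eq. (9) shows that $\langle B_rS^\nu\rangle$ is independent of $r$ and has modulus $w_\sigma$ or $2w_\sigma$.

The fluctuations of $S^\pm$ are known exactly. Detailed balance gives $\langle S^+S^-\rangle=e^{\beta h}\langle S^-S^+\rangle$, and the difference of the two averages is $2Nm$. So $m>0$, and both averages are at most $2Nm/(1-e^{-\beta h})\le4NTK$.

Now introduce the positive form

$$(P,P')=\sum_{jk}p_jF(\omega_{jk})P_{jk}\overline{P'_{jk}}=\langle P\,(P'[F])^\dagger\rangle .$$

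Since $F(0)=1$, we have $S^\pm[F]=S^\pm$. The Cauchy-Schwarz inequality for $\sum_rB_r$ and $S^{-\nu}$, with translation invariance, yields

$$w_\sigma^2\le4TK\sum_r|(B_0,B_r)| . \tag{10}$$

Each term has two bounds. By (9) and locality,

$$|(B_0,B_r)|=|\langle D_0\,[(B_r[F])^\dagger,A_0]\rangle|\le Ce^{-\theta|r|}.$$

Also $|(B_0,B_r)|\le(B_0,B_0)$, which we estimate using $F\le1$ and $Fe^{\beta|\omega|}\le2$. Dropping the site label,

$$(\tilde AD,\tilde AD)\le\|D\|^2\langle\tilde A\tilde A^\dagger\rangle=\|D\|^2\!\int e^{\beta(\omega-\tau h)}F^2\,d\mu_\tau\le2e\|D\|^2w_\tau .$$

The operator $DA$ changes $S^z$ by one unit, so $p_jF(\omega_{jk})\le2e\,p_k$ on its nonzero elements. Therefore

$$(DA,DA)\le2e\,\langle A^\dagger D^\dagger DA\rangle\le2e\|D\|^2\!\int F^2\,d\mu_\tau\le2e\|D\|^2w_\tau .$$

Hence $(B_0,B_0)\le Cw_\tau$, and (7) and (10) prove (8).

The upper bound follows by taking $\gamma=T$ and $\lambda=\Lambda_T$, so that $e^{-\lambda}\le m\le TK$. By (8), the largest of the three weights obeys $w^2\le C\,TK\,n(\lambda^dw+TK)$, whence $w\le C\Omega_TTK$. Shifting this window by $h\le T$ changes it by a factor of at most $e^2$, and narrowing it only lowers it. This proves (2).

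For the lower bounds we use Larmor's theorem in the form $\sum_rX_r^+[F^2]=S^+$. It gives

$$2m=\langle[S^+,X_0^-]\rangle=\sum_r\big\langle\big[X^+_r[F^2],X^-_0\big]\big\rangle . \tag{11}$$

Each term is the average of a commutator, so it is at most $Ce^{-\theta|r|}$ in modulus, whatever the correlation length. The same term equals

$$\sum_{jk}(p_j-p_k)\,F(\omega_{jk})^2\,(X_r^+)_{jk}\overline{(X_0^+)_{jk}} .$$

Here $|p_j-p_k|\le p_k\,\beta|\omega-h|\,e^{\beta|\omega-h|}$ and $F\le4e^{-2|\omega|/\gamma}$, so $|p_j-p_k|F\le C\beta(\gamma+h)p_k$. By Cauchy-Schwarz the term is at most $C\beta(\gamma+h)w_+$. Then (7) gives

$$m\le Cn\,[\lambda^d\beta(\gamma+h)w_++e^{-\lambda}] . \tag{12}$$

The quantities $1+v/\gamma$, $1/\delta$ and $1/m$ are each at most $Ce^{\Lambda_\gamma}$. Given a small constant $\epsilon$, we can therefore take $\lambda$ to be a constant multiple of $\Lambda_\gamma$ so large that

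$$n^3\lambda^{2d}e^{-\lambda}\le\epsilon\,\delta^2m . \tag{13}$$

The last term of (12) then contributes at most $m/2$, leaving

$$w_+\ge\frac{c\,\delta\,TK}{n\lambda^d}. \tag{14}$$

If $\gamma\ge h$ then $F(\omega-h)\ge e^{-2}F(\omega)$, and (3) follows. For any $\gamma$, insert (14) in (8) with $(\sigma,\tau)=(1,0)$. By (13) and $m\le TK$, the term in $e^{-\lambda}$ is at most $w_+^2/2$. Thus $w_0\ge c\,\delta^2TK/(n\lambda^d)^3$, which is (4). ∎

For the corollary, note that $\Lambda^d\le C_\epsilon e^{\epsilon\Lambda}$ for every $\epsilon>0$, and that $T\ln K=T\ln m+o(1)$. The theorem then gives $|T\ln R-T\ln K|\le3\epsilon\,|T\ln K|+o(1)$. Let $T\to0$ and then $\epsilon\to0$. ∎

The measurements of Ref. [1] were made by NQR, so we also treat $h=0$. There $K=\langle(S^z)^2\rangle/NT$ and $R_\perp=4R_\parallel$. Since $\langle S^\mp S^\pm\rangle=2NTK$, the proof of (8) is unchanged, and (2) holds with $\Lambda_T$ replaced by $\ln(e+1/TK)$. The sum rule (11) is now empty, and for the lower bound we assume a finite correlation length, in the spirit of Mazur's inequality [14]. Define

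$$\Psi_r(t)=\sum_{jk}\frac{p_k-p_j}{\beta\omega_{jk}}\,e^{i\omega_{jk}t}\,(V^z_r)_{jk}\overline{(V^z_0)_{jk}},$$

with the fraction read as $p_k$ when $\omega_{jk}=0$. Then $\beta\Psi_r(0)$ is the static nonlocal susceptibility, and the assumption is $|\Psi_r(0)|\le Ce^{-|r|/\xi}$.

Let $\bar\Psi_r=\int g\Psi_r\,dt$, where $g$ is the kernel of $F^2$. Spin conservation gives $\sum_r\bar\Psi_r=TK$. The fraction is at most $p_ke^{\beta|\omega_{jk}|}$, so $|\bar\Psi_r|\le2w_0$. Moreover $|d\Psi_r/dt|=T|\langle[V^z_r(t),V^z_0]\rangle|$, so (5) and (6) give $|\bar\Psi_r-\Psi_r(0)|\le C(T/\gamma)e^{-\theta|r|}$. Summing as in (7), with $\ell=1+\xi+v/\gamma$, we find $TK\le C\ell^d[\lambda^dw_0+(T/\gamma)e^{-\lambda}]$. Taking $\lambda$ to be a large multiple of $\ln(e+\ell^d/\gamma K)$ gives

$$R_\parallel\ge\frac{c}{\ell^d\ln^d(e+\ell^d/\gamma K)}\,\frac{TK}{\gamma}. \tag{15}$$

The argument for the corollary now gives $\Delta_R\ge\Delta_K$ in zero field without the assumption, and $\Delta_R=\Delta_K$ if $T\ln(1+\xi)\to0$.

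The theorem also constrains gaps with nodes. If $K\sim T^a$ and $R_\perp\sim T^b$ at fixed $h/T=\gamma/T$, then (2) and (3) require $|b-a|\le d$. Independent $d$-wave quasiparticles in two dimensions have the familiar exponents $a=1$ and $b=3$. They attain the bound, so the power of $v/\gamma$ in (3) cannot be lowered in that dimension. They also show that the strict proportionality of $1/T_1$ to $K$ found in Ref. [3] is not a general law. The ratio 3/2 of Ref. [7] is consistent with our result, since it was derived for $h$ below an exponentially small collision rate, where $T\ln h\not\to0$.

These results have limits. The rates (1) equal the measured ones only when the spectrum is smooth across the window. In YBa$_2$Cu$_4$O$_8$ the pseudogap is incomplete and $v/T$ is large, so the bounds are numerically loose. They do not explain the close agreement of the measured curves, and they do not decide whether the pseudogap is related to pairing. Nor need $\Delta_R$ be the threshold for neutron scattering, which for independent quasiparticles is at least $2\Delta_K$.

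We conclude that, throughout this class of models, weighting the relaxation towards $(\pi,\pi)$ cannot produce a second activation energy. Shift and relaxation in the same field share one gap, and any isotope substitution, of oxygen or of copper, moves it equally in both.

[1] F. Raffa et al., Phys. Rev. Lett. **81**, 5912 (1998).

[2] G.V.M. Williams et al., Phys. Rev. Lett. **80**, 377 (1998).

[3] J.L. Tallon, G.V.M. Williams and D.J. Pringle, cond-mat/9902180; G.V.M. Williams, J.L. Tallon and J.W. Loram, Phys. Rev. B **58**, 15053 (1998).

[4] V.F. Mitrović et al., cond-mat/0107303; R. Zhou et al., arXiv:2402.02508.

[5] X. Chen, J.P.F. LeBlanc and E. Gull, arXiv:1607.05655.

[6] M. Troyer, H. Tsunetsugu and D. Würtz, Phys. Rev. B **50**, 13515 (1994); J. Sagi and I. Affleck, Phys. Rev. B **53**, 9188 (1996).

[7] S. Sachdev and K. Damle, Phys. Rev. Lett. **78**, 943 (1997), and the experiments cited there.

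[8] M.B. Hastings, Phys. Rev. Lett. **93**, 126402 (2004).

[9] L. Landau, J.F. Perez and W.F. Wreszinski, J. Stat. Phys. **26**, 755 (1981).

[10] J. Ginibre, Phys. Lett. A **24**, 223 (1967).

[11] C.-F. Chen, M.J. Kastoryano and A. Gilyén, arXiv:2311.09207; C.-F. Chen and C. Rouzé, arXiv:2504.02208. For lower bounds on thermal variances see also A. Anshu et al., Nature Phys. **17**, 931 (2021).

[12] J.Y. Lee, arXiv:2605.05288.

[13] E.H. Lieb and D.W. Robinson, Commun. Math. Phys. **28**, 251 (1972). For fermions and for unbounded on-site terms see B. Nachtergaele, R. Sims and A. Young, Contemp. Math. **717**, 93 (2018) and J. Math. Phys. **60**, 061101 (2019).

[14] P. Mazur, Physica **43**, 533 (1969); E. Ilievski and T. Prosen, arXiv:1111.3830.
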